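\documentclass{scrartcl}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage,hyperref}

\newcommand{\trw}{\mathsf{tw}}
\newcommand{\cw}{\mathsf{cw}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\inv}{\operatorname{Inv}}
\renewcommand{\Pr}[1]{\mathbb{P}\!\left(\,#1\,\right)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Width of a Tangled Path: A Short Proof of Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tangled path $\cp(n,q)$ is the union of two paths on $n$ vertices, one of which visits the vertices in the order of a Mallows permutation with parameter $0<q\leq 1$. Enright, Meeks, Pettersson and Sylvester found its treewidth and cutwidth to within a logarithmic factor. We give a short, elementary proof of their theorem. The proof also removes the logarithmic factor: for every $q$, with high probability both widths have order $\min\big\{n,\ (1-q)^{-1}+\sqrt{\log n/\log(1/q)}\big\}$.
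\end{abstract}

\section{Introduction}

Let $P_n$ be the path $1,2,\dots,n$, and let $S_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. A permutation $\sigma\in S_n$ traces out a second path $\sigma(P_n)$, namely $\sigma(1),\dots,\sigma(n)$, and we write
\[
G_\sigma=\big([n],\; E(P_n)\cup E(\sigma(P_n))\big)
\]
for the union of the two. The identity gives back a path, whereas most permutations give a graph of linear treewidth. The measure of Mallows \cite{Mallows} interpolates between these extremes. For $0<q\leq 1$ it is the probability measure $\mu_{n,q}$ on $S_n$ with
\[
\mu_{n,q}(\sigma)\ \propto\ q^{\inv(\sigma)},\qquad\text{where}\quad \inv(\sigma)=|\{(i,j): i<j,\ \sigma(i)>\sigma(j)\}|.
\]
The \emph{tangled path} $\cp(n,q)$ is the graph $G_\sigma$ with $\sigma\sim\mu_{n,q}$.

This model is due to Enright, Meeks, Pettersson and Sylvester \cite{EMPS}. Their main theorem estimates its treewidth $\trw$ and cutwidth $\cw$ for all $q$. The estimates match up to constants when $1-q=\Omega((\log\log n)^2/\log n)$, and in general they are a logarithmic factor apart. Closing this gap is one of the problems left open in \cite{EMPS}. We reprove the theorem by a much shorter argument, which also closes the gap.

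\subsection{Our Results}\label{sec:results}

The parameter $q=q(n)$ may depend on $n$, logarithms are natural, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$. We use the abbreviations
\[
L=\frac{1}{1-q},\qquad R=\sqrt{\frac{\log n}{\log(1/q)}},\qquad\text{and}\qquad W=\min\{L+R,\;n\},
\]
where $L=R=\infty$ if $q=1$.

\begin{theorem}\label{thm:main}
Let $n\geq 2$ and $0<q\leq 1$. Then, with probability at least $1-n^{-1/4}-\ee^{-\sqrt n/24}$,
\[
10^{-4}\cdot W\leq \trw(\cp(n,q))\leq \cw(\cp(n,q))\leq \min\left\{8L+\tfrac92R,\; 2n\right\}\leq 8W.
\]
\end{theorem}

Thus both widths have order $R+1$ when $1-q\geq 1/\log n$, order $L$ when $1/n\leq 1-q\leq 1/\log n$, and order $n$ when $1-q\leq 1/n$. In particular we recover \cite[Theorem 1.4]{EMPS} in the following form. (Numbered results of \cite{EMPS} refer to its arXiv version.)

\begin{corollary}\label{cor:EMPS}
Fix $\kappa>0$. If $0<q\leq 1-\kappa(\log\log n)^2/\log n$, then w.h.p.
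\[
10^{-4}\cdot(R+1)\leq \trw(\cp(n,q))\leq\cw(\cp(n,q))\leq 16\cdot (R+1).
\]
If $1-(\log\log n)^2/\log n\leq q\leq 1$, then w.h.p.
\[
10^{-4}\cdot\min\{L,\,n\}\leq \trw(\cp(n,q))\leq\cw(\cp(n,q))\leq 5\cdot\min\{L\log L,\,n\}.
\]
\end{corollary}

In \cite{EMPS} the constants in the first line are unspecified and may depend on $\kappa$. The second line appears there with $10^{-5}$ on the left and a maximum on the right. So Corollary \ref{cor:EMPS} implies the original statement.

For the upper bound we reveal $\sigma$ from left to right and count how often it passes above a threshold $t$. While exactly $a$ values from $[t]$ remain unused, it has just one opportunity to start a run of values above $t$, and it takes this opportunity with probability at most $q^a$. Having $d$ such runs therefore requires $d$ distinct values of $a$, whose sum is at least $d^2/2$, and a union bound finishes the proof. This replaces the insertion process, sparse flush events, concentration inequalities and case analysis of \cite[Section 6.2]{EMPS}.

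For the lower bound we follow \cite{EMPS} in cutting $\sigma$ into blocks of length $k$, each of which gives a minor. We then need only the trivial fact that a block has between $0$ and $k^2/2$ inversions. Applied to the \emph{odds} that a block has large treewidth, this gives one inequality valid for every $q$. It takes the place of the two separate arguments in \cite[Section 6.1]{EMPS}, and of the expansion and comparison lemmas on which they rest.

\subsection{Further Related Work}

The closest work is \cite{EMPS}, and we know of no other proof of its width theorem. We borrow several ideas from it: bounding the cutwidth in the order $1,\dots,n$, obtaining minors from consecutive patterns, comparing a short block with a uniform permutation, and counting subsets of a path by their boundary edges. None of its results is assumed. That paper also treats expansion, cut vertices and diameter, which we do not consider.

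The two properties of the Mallows measure that we use are known, and we include their proofs. Left-to-right sampling goes back to Mallows \cite{Mallows}, see \cite[Section 1.1]{GP}, and the independence of blocks can be found in Bhatnagar \& Peled \cite[Section 2]{BP}. Following the number of unused values below a threshold is also a familiar device. It is used by Borodin \& Bufetov \cite{BB}, and Gladkich \& Peled \cite{GP} prove concentration bounds for a related quantity, their arc chain.

In permutation pattern matching $G_\sigma$ is called the incidence graph of $\sigma$, see \cite{BKM}. That it has linear width for most $\sigma$ goes back to Ahal \& Rabinovich \cite{AR}. We prove a quantitative version by a standard first moment count in the style of Bollob\'as \cite{Bol}. Daly \& Taha \cite{DT} recently used the same count for the bisection width of two random paths.

\subsection{Outline of the Paper}

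Section \ref{sec:notation} recalls three textbook facts about width, which are the only results we quote. Section \ref{sec:mallows} gives the two properties of the Mallows measure, and Section \ref{sec:uniform} counts permutations of small treewidth. Theorem \ref{thm:main} and Corollary \ref{cor:EMPS} are proved in Section \ref{sec:proof}, and Section \ref{sec:conclusion} poses some questions.

\section{Notation and Preliminaries}\label{sec:notation}

Put $\beta=\log(1/q)$, so that $q=\ee^{-\beta}$ and $R^2=(\log n)/\beta$. We read $1/\beta$ as $\infty$ when $q=1$. For $q<1$ we have $L=1/(1-\ee^{-\beta})=1+1/(\ee^\beta-1)$, and $1-\ee^{-\beta}\leq\beta\leq\ee^\beta-1$. Hence
\begin{equation}\label{eq:L}
\max\{1,\,1/\beta\}\leq L\leq 1+1/\beta.
\end{equation}

An edge \emph{leaves} a vertex set $A$ if exactly one of its ends is in $A$. The \emph{cutwidth} $\cw(G)$ is the least $w$ for which $V(G)$ has an ordering with at most $w$ edges leaving each initial segment. We use treewidth only through the following standard facts, and the fact that a graph with an edge has treewidth at least $1$.

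\begin{lemma}[See {\cite{Bod}} and {\cite[Chapter 7]{Cygan}}]\label{lem:tw}
Let $G$ be a graph on $k$ vertices.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item\label{itm:cw} We have $\trw(G)\leq\cw(G)$.
\item\label{itm:minor} If $H$ is a minor of $G$, then $\trw(H)\leq\trw(G)$.
\item\label{itm:sep} There is a partition $V(G)=A\cup B\cup S$, with $|A|,|B|\leq 2k/3$ and $|S|\leq\trw(G)+1$, such that no edge joins $A$ to $B$.
\end{enumerate}
\end{lemma}

\section{Two Properties of Mallows Permutations}\label{sec:mallows}

The first property drives the upper bound. We say that a value is \emph{unused} at position $i$ if it is not among $\sigma(1),\dots,\sigma(i-1)$.

\begin{lemma}\label{lem:sample}
Let $\sigma\sim\mu_{n,q}$, $i\in[n]$ and $a\in[n-i+1]$. Conditional on $\sigma(1),\dots,\sigma(i-1)$, the probability that $\sigma(i)$ is not one of the $a$ smallest unused values is at most $q^a$.
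\end{lemma}

\begin{proof}
Let $c_i=|\{j>i:\sigma(j)<\sigma(i)\}|$, so that $\sigma(i)$ is the $(c_i+1)$th smallest unused value. The map $\sigma\mapsto(c_1,\dots,c_n)$ is a bijection onto $\prod_{i=1}^n\{0,\dots,n-i\}$, and $c_1,\dots,c_{i-1}$ determine $\sigma(1),\dots,\sigma(i-1)$. As $\inv(\sigma)=\sum_i c_i$, the $c_i$ are independent with $\Pr{c_i=c}\propto q^c$. The probability in question is therefore $\sum_{c=a}^{n-i}q^c\big/\sum_{c=0}^{n-i}q^c\leq q^a$.
\end{proof}

The second property drives the lower bound. Given $k\in[n]$, let $m=\lfloor n/k\rfloor$ and split the first $mk$ positions into $m$ \emph{blocks} of $k$ consecutive positions. The \emph{pattern} of block $j$ is the permutation $\pi_j\in S_k$ whose entries have the same relative order as the entries of $\sigma$ in that block.

\begin{lemma}\label{lem:blocks}
Each $G_{\pi_j}$ is a minor of $G_\sigma$. If $\sigma\sim\mu_{n,q}$, then $\pi_1,\dots,\pi_m$ are independent and each has distribution $\mu_{k,q}$.
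\end{lemma}

\begin{proof}
Let $s_1<\dots<s_k$ be the values in block $j$. For each $r<k$, contract the subpath $s_r,\dots,s_{r+1}-1$ of $P_n$ onto $s_r$. Now $s_1,\dots,s_k$ is a path, and so is $s_{\pi_j(1)},\dots,s_{\pi_j(k)}$, being a subpath of $\sigma(P_n)$. Their union is a copy of $G_{\pi_j}$.

Next, condition on the set of values in each block and on the entries after position $mk$. The permutations consistent with this information correspond bijectively to the tuples $(\pi_1,\dots,\pi_m)\in S_k^m$, and $\inv(\sigma)-\sum_j\inv(\pi_j)$ is the same for all of them. So the conditional probability of a tuple is proportional to $\prod_j q^{\inv(\pi_j)}$, whatever we conditioned on.
\end{proof}

\section{Treewidth in the Case \texorpdfstring{$q=1$}{q=1}}\label{sec:uniform}

Call $\pi\in S_k$ \emph{narrow} if $\trw(G_\pi)<k/1000$, and let $N_k\subseteq S_k$ be the set of narrow permutations. We show that these are exponentially rare.

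\begin{lemma}\label{lem:count}
For every integer $k\geq2$ we have $|S_k\setminus N_k|\geq\ee^{k/6}\cdot|N_k|$.
\end{lemma}

\begin{proof}
If $k\leq1000$ then $N_k$ is empty, so assume $k>1000$. Let $\mathcal U$ be the family of sets $U\subseteq[k]$ such that $k/3\leq|U|\leq 2k/3$ and at most $k/250$ edges of $P_k$ leave $U$. A set is determined by the edges of $P_k$ that leave it and by whether it contains $1$. The usual estimate $\sum_{j\leq x}\binom kj\leq(\ee k/x)^x$, valid for real $0<x\leq k$, thus gives $|\mathcal U|\leq 2(250\ee)^{k/250}$.

Let $\pi$ be narrow, and partition $G_\pi$ as in Lemma \ref{lem:tw}\ref{itm:sep} with $|A|\geq|B|$. Then $|S|\leq k/500$, and so $k/3\leq|A|\leq2k/3$. Every edge leaving $A$ has an end in $S$, so each of the paths $P_k$ and $\pi(P_k)$ has at most $2|S|\leq k/250$ such edges. In other words, both $A$ and $\pi^{-1}(A)$ lie in $\mathcal U$.

The proportion of permutations that map one given set of size $u$ onto another is $1/\binom ku$. For sets in $\mathcal U$ we have $\binom ku\geq2^{\min\{u,k-u\}}\geq 2^{k/3}$. Summing over pairs of sets gives
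\[
\frac{|N_k|}{k!}\leq|\mathcal U|^2\cdot 2^{-k/3}\leq 4(250\ee)^{k/125}\cdot 2^{-k/3}\leq 4\ee^{-0.17k}\leq\frac{\ee^{-k/6}}{2},
\]
where the last step uses $k>1000$. In particular $|S_k\setminus N_k|\geq k!/2\geq\ee^{k/6}|N_k|$.
\end{proof}

\begin{remark}
It matters that we count only balanced sets. Lemma 4.2 of \cite{EMPS}, which is used for the lower bounds there, asserts that $\cp(n,1)$ has vertex isoperimetric number above $1/40$ except with exponentially small probability. This is too strong: with probability $1/\binom{n}{80}$ the set $[80]$ is mapped to itself, and then it has at most two outside neighbours. Lemma \ref{lem:count} provides the exponential bound that is needed for treewidth.
\end{remark}

\section{The Treewidth and Cutwidth, Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove one tail bound in each direction, and then choose the parameters.

\subsection{Lower Bound on Treewidth}

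\begin{lemma}\label{lem:lower}
Let $0<q\leq1$, and let $2\leq k\leq n$ be an integer with $\beta k^2\leq k/6+\log n$. Then
\[
\Pr{\trw(\cp(n,q))<k/1000}\leq\ee^{-\sqrt n/24}.
\]
\end{lemma}

\begin{proof}
Every $\pi\in S_k$ satisfies $\ee^{-\beta k^2/2}\leq q^{\inv(\pi)}\leq1$. Hence, by Lemma \ref{lem:count},
\[
\mu_{k,q}(N_k)\leq\frac{|N_k|}{|N_k|+\ee^{-\beta k^2/2}\,|S_k\setminus N_k|}\leq\frac{1}{1+\ee^{k/6-\beta k^2/2}}\leq\frac{1}{1+\ee^{k/12}/\sqrt n}\leq\ee^{-k/(12\sqrt n)}.
\]
The third step is the assumption on $k$. The last is Bernoulli's inequality $1+yz\geq(1+z)^y$, with $y=1/\sqrt n\leq1$ and $z=\ee^{k/12}$.

If $\trw(G_\sigma)<k/1000$, then all $m=\lfloor n/k\rfloor$ block patterns are narrow, by Lemmas \ref{lem:blocks} and \ref{lem:tw}\ref{itm:minor}. By Lemma \ref{lem:blocks} this has probability $\mu_{k,q}(N_k)^m$, and the result follows as $mk\geq n/2$.
\end{proof}

\subsection{Upper Bound on Cutwidth}

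\begin{lemma}\label{lem:upper}
Let $0<q<1$, and let $d\geq1$ be an integer. Then
\[
\Pr{\cw(\cp(n,q))>2d}\leq n\cdot\exp\left(\frac2\beta-\frac{\beta d^2}{4}\right).
\]
\end{lemma}

\begin{proof}
We use the ordering $1,\dots,n$. Fix $t\in[n-1]$, and call a value \emph{low} if it is at most $t$ and \emph{high} otherwise. For $a\in[t]$, let $\tau_a$ be the first position at which exactly $a$ low values are unused, so that $1=\tau_t<\dots<\tau_1\leq n$. Let $\ce_a$ be the event that $\sigma(\tau_a)$ is high, and let $X$ be the number of events $\ce_a$ that hold.

Consider the maximal runs of high entries in $\sigma$. A run with exactly $a\geq1$ low entries to its right starts at position $\tau_a$. So there are $X$ runs, together with possibly one more at the very end of $\sigma$. Each of the $X$ runs accounts for at most two edges of $\sigma(P_n)$ leaving $[t]$, and a final run accounts for one. Adding the single edge of $P_n$, we see that at most $2X+2$ edges of $G_\sigma$ leave $[t]$. This is at most $2d$ unless $X\geq d$.

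Whether $\tau_a=i$ is determined by $\sigma(1),\dots,\sigma(i-1)$. If $\tau_a=i$, then these entries also determine every $\ce_b$ with $b>a$, and the $a$ smallest unused values are exactly the low ones. By Lemma \ref{lem:sample}, the probability of $\ce_a$ given the entries before $\tau_a$ is thus at most $q^a$. Conditioning in decreasing order of $a$, we obtain
\[
\Pr{\ce_a\text{ holds for all }a\in A}\leq\prod_{a\in A}q^a\qquad\text{for every }A\subseteq[t].
\]
If $|A|=d$ then $\sum_{a\in A}a\geq d^2/2$, and so $\prod_{a\in A}q^a\leq q^{d^2/4}\prod_{a\in A}q^{a/2}$. Summing over $A$ gives
\[
\Pr{X\geq d}\leq q^{d^2/4}\prod_{a=1}^t\left(1+q^{a/2}\right)\leq q^{d^2/4}\exp\left(\frac{1}{\ee^{\beta/2}-1}\right)\leq\exp\left(\frac2\beta-\frac{\beta d^2}{4}\right),
\]
where we used $1+x\leq\ee^x$ and summed the geometric series. A union bound over $t$ completes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:EMPS}}

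\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\trw$ and $\cw$ for the widths of $\cp(n,q)$. We have $\trw\leq\cw$ by Lemma \ref{lem:tw}\ref{itm:cw}, and $\cw\leq2n$ as there are fewer than $2n$ edges. This gives the upper bound when $q=1$. For $q<1$, take $d=\lceil3/\beta+9R/4\rceil$, so that
\[
\frac{\beta d^2}{4}\geq\frac{9}{4\beta}+\frac{81}{64}\log n\geq\frac2\beta+\frac54\log n.
\]
By Lemma \ref{lem:upper} and \eqref{eq:L}, with probability at least $1-n^{-1/4}$ we have
\[
\cw\leq2d\leq2+6/\beta+\tfrac92R\leq8L+\tfrac92R.
\]

For the lower bound, let $x=\min\{n,\,\max\{1/(6\beta),\,R\}\}$ and $k=\lfloor x\rfloor$. Then $\beta k^2\leq k/6$ or $\beta k^2\leq\log n$. So $\trw\geq k/1000$ with probability at least $1-\ee^{-\sqrt n/24}$: this is Lemma \ref{lem:lower} if $k\geq2$, and otherwise it holds because $\trw\geq1$. On this event, \eqref{eq:L} gives
\[
W\leq\min\{1+1/\beta+R,\;n\}\leq1+7x\leq8+7k\leq10^4\cdot\trw.\qedhere
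\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:EMPS}]
Let $n$ be large. In the first range $\beta\geq1-q\geq1/\log n$, and hence $1/\beta\leq R\leq\log n$. By \eqref{eq:L} we get $R+1\leq L+R\leq2(R+1)\leq n$. Thus $R+1\leq W\leq2(R+1)$, and Theorem \ref{thm:main} gives both bounds.

In the second range, the lower bound holds as $W\geq\min\{L,n\}$. Since $\cw\leq2n$, for the upper bound we may assume $q<1$. We have $L\geq\log n/(\log\log n)^2$, so \eqref{eq:L} gives $R^2\leq L\log n\leq(L\log\log n)^2$. We also have $\log L\geq\log\log n-2\log\log\log n$. Therefore
\[
8L+\tfrac92R\leq L\left(8+\tfrac92\log\log n\right)\leq5L\log L.\qedhere
\]
\end{proof}

\section{Conclusion \& Open Problems}\label{sec:conclusion}

Theorem \ref{thm:main} gives the order of the treewidth and cutwidth of $\cp(n,q)$ for every $q$. Its proof shows that the ordering $1,\dots,n$ is w.h.p.\ optimal for cutwidth up to a constant factor. We have not tried to optimise the constants, and it would be interesting to find the true ones. For fixed $0<q<1$, do $\trw(\cp(n,q))/R$ and $\cw(\cp(n,q))/R$ converge in probability? One can ask the same about $\trw(\cp(n,q))/L$ and $\cw(\cp(n,q))/L$ when $\log n\ll L\ll n$.

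\end{document}
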